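\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ac}{\mathcal A}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm d\tau}}

\begin{document}
\title[A sharp condition for the global inviscid limit]{A sharp condition for the global-in-time inviscid limit of the 3D compressible Navier--Stokes equations with degenerate viscosities and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
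We study expanding flows with vacuum for the three-dimensional isentropic compressible Navier--Stokes equations with pressure $A\rho^\gamma$ and viscosities $\epsilon\alpha\rho^\delta$, $\epsilon\beta\rho^\delta$, where $\gamma,\delta>1$. For each integer $m\ge3$ we give an explicit inequality on $(\gamma,\delta,\alpha,\beta)$ which is necessary and sufficient for all small $H^m$ densities to generate global solutions that approach the Burgers flow at an algebraic rate in the scale-invariant Lipschitz norm. When it holds, the estimates are uniform in $\epsilon$, and the solutions converge to the Euler flow uniformly on $0\le t<\infty$ in the expanding frame, with rates $\epsilon$ in $H^1$ and $\epsilon^{1/2}$ in $H^2$. For $m=8$ the inequality holds for all physical parameters. For $m=3$ it is strictly weaker than the conditions of Xin--Zhu and Geng--Li--Zhu. When it fails, one arbitrarily small density violates the conclusion for every $\epsilon\in(0,1]$.
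\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An isentropic viscous gas in $\R^3$, with density $\rho^\epsilon\ge0$ and velocity $u^\epsilon$, obeys
\begin{equation}\label{NS}
\begin{cases}
\rho^\epsilon_t+\dv(\rho^\epsilon u^\epsilon)=0,\\[2pt]
(\rho^\epsilon u^\epsilon)_t+\dv(\rho^\epsilon u^\epsilon\otimes u^\epsilon)+A\nabla(\rho^\epsilon)^\gamma=\epsilon\dv\big((\rho^\epsilon)^\delta\Sb(u^\epsilon)\big),\\[2pt]
(\rho^\epsilon,u^\epsilon)|_{t=0}=(\rho^\epsilon_0,u_0).
\end{cases}
\end{equation}
Here $\Sb(u)=\alpha(\nabla u+(\nabla u)^\top)+\beta\dv u\,\mathbb I_3$, $A>0$, and
\begin{equation}\label{range}
\gamma>1,\qquad\delta>1,\qquad\alpha>0,\qquad2\alpha+3\beta\ge0.
\end{equation}
We take $\epsilon\in[0,1]$, so that $\epsilon=0$ gives the Euler equations. The density tends to zero at infinity and may vanish on open sets. Viscosities that are powers of the density come from kinetic theory through the Chapman--Enskog expansion; see Liu--Xin--Yang \cite{LXY}.

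For the inviscid flow, Serre \cite{Serre} and Grassin \cite{Grassin} constructed global smooth solutions when the density is small and the spectrum of $\nabla u_0$ stays away from the negative real axis. These solutions remain close to the solution of
\begin{equation}\label{Burgers}
\widehat u_t+\widehat u\cdot\nabla\widehat u=0,\qquad\widehat u|_{t=0}=u_0.
\end{equation}
For degenerate viscous flow, global weak solutions are known under the Bresch--Desjardins (B-D) relation \cite{BD,LX,VY}, and the local-in-time inviscid limit of regular solutions was proved in \cite{CCZ,DZ,GLZlocal}. Xin--Zhu \cite{XZ} obtained viscous analogues of the Grassin--Serre solutions in $H^3$. Geng--Li--Zhu \cite{GLZ} made the estimates uniform in $\epsilon$ and proved the inviscid limit on every finite time interval, with error bounds whose constants grow in time. Put
\[
M_1=\frac{2\alpha+3\beta}{2\alpha+\beta}\in[0,3).
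\]
Both papers require one of the following conditions:
\begin{itemize}
\item[$(\mathrm P_1)$] $0<M_1<\frac32-\frac1\delta$, together with a further inequality on $(\alpha,\beta,\delta)$;
\item[$(\mathrm P_2)$] $2\alpha+3\beta=0$;\qquad$(\mathrm P_3)$ $\delta\ge2\gamma-1$;\qquad$(\mathrm P_4)$ $\delta=\gamma$.
\end{itemize}
The later results closest to this problem assume spherical symmetry. Hu--Xin--Yuan \cite{HXY} proved global existence and the inviscid limit near expanding affine flows with a physical vacuum boundary, for $\delta=\gamma$. Global regular solutions with large radial data and B-D viscosities were obtained by Chen--Zhang--Zhu \cite{CZZ} for a range of $\delta<1$ and by Huang--Li \cite{HL} for a range of $\delta>1$. As far as we know, the conditions $(\mathrm P_1)$--$(\mathrm P_4)$ have not been relaxed.

Two questions arise. Can these conditions be removed? Is the inviscid limit uniform in time? We show that the conditions can be removed for $H^8$ data but not for $H^3$ data, and we find the exact condition for each integer regularity $m\ge3$. Under that condition the limit is uniform in time.

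The obstruction has a simple origin. For $u=x/(1+t)$ the viscous stress is isotropic, and the pressure is effectively replaced by
\begin{equation}\label{eff}
A\rho^\gamma-\frac{\epsilon(2\alpha+3\beta)}{1+t}\,\rho^\delta .
\end{equation}
This combination appears for $\delta=\gamma$ in \cite{HXY}, and the destabilizing role of a negative bulk pressure is familiar in physics; see for instance \cite{SH}. If $\gamma>\delta$, then \eqref{eff} decreases in $\rho$ near the vacuum. Short density waves there grow like $(1+t)^{\delta M_1}$ relative to the background, until the expansion has weakened the viscosity at their wavelength. This costs a definite number of derivatives, which we determine.

\section{Main results}

We write $|f|_s=\|f\|_{L^s(\R^3)}$ and $\|f\|_s=\|f\|_{H^s(\R^3)}$. Sobolev norms in the expanding frame are denoted by
\[
\|f\|_{s,(t)}=\|f((1+t)\,\cdot)\|_s.
\]
For integer $s$, $\|f\|_{s,(t)}^2\simeq\sum_{k\le s}(1+t)^{2k-3}|\nabla^kf|_2^2$, which is the weighted energy of \cite{GLZ} up to a power of $1+t$. Set
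\begin{gather*}
g=\frac{\gamma-1}2,\quad d=\frac{\delta-1}2,\quad p=3\gamma-3,\quad q=3\delta-2,\quad a=\delta M_1,\\
q_*=\max\Big\{q,\frac{\gamma-1}{\gamma-\delta}\Big\}\ \text{ if }\gamma>\delta,\qquad q_*=\infty\ \text{ if }\gamma\le\delta.
\end{gather*}
For an integer $m\ge3$, our condition is
\begin{equation}\tag{$\mathrm S_m$}
2a<q+\Big(m-\frac52\Big)q_*.
\end{equation}

\subsection{Global-in-time uniform energy estimates}
The unknowns, adapted from \cite{GLZlocal,XZ}, are
\[
Y^\epsilon=(\phi^\epsilon,v^\epsilon,\psi^\epsilon)=\Big(\frac{\sqrt{A\gamma}}{g}(\rho^\epsilon)^g,\ u^\epsilon-\widehat u,\ \sqrt{\frac\epsilon{1+t}}\,(\rho^\epsilon)^d\Big).
\]

\begin{definition}
A distributional solution of \eqref{NS} with $\rho^\epsilon\ge0$ is a regular solution of order $m$ on $[0,T]$ if
\[
Y^\epsilon\in C([0,T];L^2)\cap L^\infty(0,T;H^m),\qquad\psi^\epsilon\nabla^{m+1}v^\epsilon\in L^2(0,T;L^2),
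\]
and $u^\epsilon_t+u^\epsilon\cdot\nabla u^\epsilon=0$ a.e.\ on $\{\rho^\epsilon=0\}$. It is global if this holds for every $T>0$.
\end{definition}

For $m=3$ this is the class used in \cite{GLZ,XZ}.

\begin{theorem}[Uniform energy estimates]\label{T1}
Assume \eqref{range} and $(\mathrm S_m)$. Fix $\sigma\in(\frac52,3)$ and $b$ such that
\begin{equation}\label{b}
0<b<\min\Big\{1,\ \frac p2,\ \frac q2,\ \frac{q+(m-\sigma)q_*}2-a\Big\};
\end{equation}
such a pair exists by $(\mathrm S_m)$. For every $R\ge1$ there are $D_0,C>0$, independent of $\epsilon\in[0,1]$, with the following property. Suppose that
\begin{itemize}
\item[$(\mathrm A_1)$] $|\nabla u_0|_\infty+\|\nabla^2u_0\|_{m-1}\le R$, and $\operatorname{Dist}(\operatorname{Sp}(\nabla u_0(x)),(-\infty,0])\ge1/R$ for all $x$;
\item[$(\mathrm A_2)$] $\|(\rho_0^\epsilon)^g\|_m+\|\epsilon^{1/2}(\rho^\epsilon_0)^d\|_m\le R$ and $0\le\rho_0^\epsilon\le D_0$.
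\end{itemize}
Then \eqref{NS} has a unique global regular solution of order $m$, and for all $t\ge0$,
\begin{equation}\label{main}
\|Y^\epsilon(t)\|_{\sigma,(t)}+(1+t)|\nabla Y^\epsilon(t)|_\infty\le C(1+t)^{-b}.
\end{equation}
Moreover, for every $r>r_0:=\max\{-1,-\frac p2,a-\frac q2\}$,
\begin{equation}\label{maintop}
(1+t)^{m-\frac32}|\nabla^mY^\epsilon(t)|_2\le C(r)(1+t)^r.
\end{equation}
If $\gamma\le\delta$ or $\epsilon=0$, then \eqref{main} also holds with $\sigma=3$.
\end{theorem}

\begin{remark}
Each of $(\mathrm P_1)$--$(\mathrm P_4)$ implies $(\mathrm S_3)$. Indeed, the first two give $2a<q$ and the last two give $\gamma\le\delta$. In all four cases Theorem \ref{T1} also gives decay in $H^3$. Condition $(\mathrm S_3)$ holds whenever $\gamma\le\delta$ or $M_1<\frac94-\frac3{2\delta}$. Smallness is needed only for $|\rho_0^\epsilon|_\infty$.
\end{remark}

\subsection{Global-in-time inviscid limit}

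\begin{theorem}[Inviscid limit]\label{T2}
In the setting of Theorem \ref{T1}, let $\epsilon\in(0,1]$ and assume also $\|(\rho_0^\epsilon)^d\|_2\le R$. Let $(\rho,u)$ be the Euler solution with data $(\rho_0,u_0)$, where $\|\rho_0^g\|_m\le R$ and $0\le\rho_0\le D_0$. Put
\[
\overline W=\Big(\frac{\sqrt{A\gamma}}g\big((\rho^\epsilon)^g-\rho^g\big),\ u^\epsilon-u\Big),\qquad e_j=\|\overline W(0)\|_j.
\]
Then, with $C$ independent of $\epsilon$ and of $t\ge0$,
\begin{align}
\|\overline W(t)\|_{0,(t)}&\le C(\epsilon+e_0)(1+t)^{-b},\label{c0}\\
\|\overline W(t)\|_{1,(t)}&\le C(\epsilon+e_1+\epsilon^{1/2}e_2)(1+t)^{-b},\label{c1}\\
\|\overline W(t)\|_{2,(t)}+\|\psi^\epsilon(t)\|_{2,(t)}&\le C(\epsilon^{1/2}+e_2)(1+t)^{-b}.\label{c2}
\end{align}
\end{theorem}

For equal data, these are the powers of $\epsilon$ found in \cite{GLZ}, now with bounds that decay in time. Interpolation gives $|\overline W(t)|_\infty\le C\epsilon^{3/4}(1+t)^{-b}$. Interpolating \eqref{c0} with \eqref{main} gives $\int_0^\infty|\nabla\overline W|_\infty\,\mathrm dt\to0$ as $\epsilon\to0$.

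\subsection{Necessity of the condition}

\begin{theorem}[Instability]\label{T3}
Assume \eqref{range}, and suppose that $(\mathrm S_m)$ fails. Let $u_0(x)=x$. For every $\eta>0$ there is a nonnegative $\rho_0\in C^\infty(\R^3)$ with $\|\rho_0^g\|_m+\|\rho_0^d\|_m\le\eta$ such that the following holds for every $\epsilon\in(0,1]$. Either the regular solution with data $(\rho_0,u_0)$ is not global, or
\[
\sup_{t\ge0}\,(1+t)^{1+b}|\nabla(u^\epsilon-\widehat u)(t)|_\infty=\infty\qquad\text{for every }b>0.
\]
\end{theorem}

Since $2a<6\delta<\frac{13}2q$, condition $(\mathrm S_8)$ always holds. On the other hand, $(\mathrm S_7)$ fails when $\delta$ is close to $1$, $M_1$ is close to $3$ and $\gamma\ge\delta+\frac13$. We therefore have the following.

\begin{corollary}
Assume \eqref{range}. Global existence together with an estimate $|\nabla(u^\epsilon-\widehat u)|_\infty\le C(1+t)^{-1-b}$, for some $b>0$, holds for all sufficiently small densities of order $m$ if and only if $(\mathrm S_m)$ holds. The least integer $m$ that works for all parameters in \eqref{range} is $8$.
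\end{corollary}

\begin{remark}
An estimate of this form is proved in \cite[Sections 4 and 6.1]{GLZ} under $(\mathrm P_1)$--$(\mathrm P_4)$. So that result does not extend to the whole range \eqref{range} in $H^3$. For example, the B-D relation $\beta=2\alpha(\delta-1)$ means $a=q$. Then $(\mathrm S_4)$ always holds, while $(\mathrm S_3)$ holds exactly when $\gamma<\delta+\frac{\delta-1}{6\delta-5}$. We do not decide which alternative in Theorem \ref{T3} occurs. Global existence without decay remains open when $(\mathrm S_m)$ fails.
\end{remark}

\subsection{Outline}
Section 3 rewrites \eqref{NS} in the expanding frame and gives the basic energy inequality. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6. The appendices contain the local theory and some calculus inequalities.

\section{Reformulation and main strategies}

\subsection{Reformulation}
We drop the superscript $\epsilon$ and, in the spirit of \cite{Serre}, set
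\[
\tau=\ln(1+t),\qquad y=\frac x{1+t},\qquad w=u-y,\qquad\widehat w=\widehat u-y,\qquad D=\partial_\tau+w\cdot\nabla .
\]
From now on all derivatives and norms refer to $y$. Thus $\|\cdot\|_{s,(t)}$ becomes $\|\cdot\|_s$, and $v=w-\widehat w$. Let
\[
\nu=2\alpha+\beta>0,\qquad c=\frac{\delta(2\alpha+3\beta)}d=\frac{a\nu}d.
\]
Since $\partial_t+u\cdot\nabla_x=e^{-\tau}D$, regular solutions correspond to solutions $U=(\phi,w,\psi)$ of the autonomous system
\begin{equation}\label{sys}
\begin{cases}
D\phi+\frac p2\phi+g\phi\dv w=0,\\[2pt]
Dw+w+g\phi\nabla\phi=F:=\psi^2\dv\Sb(w)+\frac\delta d\psi\,\Sb(w)\nabla\psi+c\psi\nabla\psi,\\[2pt]
D\psi+\frac q2\psi+d\psi\dv w=0.
\end{cases}
\end{equation}
Indeed, one divides the momentum equation by $\rho$ where $\rho>0$, and uses the last condition of the definition where $\rho=0$. Conversely, integrating the two transport equations along trajectories shows that $\phi$ and $\psi$ remain the prescribed powers of one solution $\rho$ of the continuity equation. In terms of $v$, the second equation reads
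\begin{equation}\label{veq}
Dv+v+v\cdot\nabla\widehat w+g\phi\nabla\phi=F.
\end{equation}
If $\int_0^\tau|\nabla w|_\infty\le C$, the transport equations give
\begin{equation}\label{transport}
|\phi(\tau)|_s\le Ce^{-p\tau/2}|\phi(0)|_s,\qquad|\psi(\tau)|_s\le Ce^{-q\tau/2}|\psi(0)|_s\qquad(2\le s\le\infty).
\end{equation}

\subsection{The basic energy inequality}
We write $L=|\nabla U|_\infty$, and $f*f'$ for any bilinear expression with constant coefficients. For $X=(X_1,X_2,X_3)$ with values in $\R\times\R^3\times\R$, define
\[
\Lc X=w\cdot\nabla X+\begin{pmatrix}\frac p2X_1+g\phi\dv X_2\\X_2+g\phi\nabla X_1-\psi^2\dv\Sb(X_2)\\\frac q2X_3+d\psi\dv X_2\end{pmatrix}.
\]
When $X$ carries further indices, as $\nabla^jU$ does, $\Lc$ acts on each component and all norms are summed over these indices. With $\langle\cdot,\cdot\rangle$ the $L^2$ product and $K>0$, put
\[
\langle X,X'\rangle_K=\langle X_1,X_1'\rangle+\langle X_2,X_2'\rangle+K\langle X_3,X_3'\rangle,\qquad[X]^2=\langle X,X\rangle_K.
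\]

\begin{lemma}\label{basic}
Let $\xi=\psi X_2$. Then, with $C$ depending on $K$,
\begin{align*}
\langle\Lc X,X\rangle_K\ge{}&\tfrac p2|X_1|_2^2+|X_2|_2^2+\tfrac q2K|X_3|_2^2+\alpha|\curl\xi|_2^2+\nu|\dv\xi|_2^2\\
&+Kd\langle\dv\xi,X_3\rangle-CL|X|_2|\nabla\xi|_2-C(L+L^2)|X|_2^2.
\end{align*}
\end{lemma}

\begin{proof}
After integration by parts, the transport term and the two terms containing $\phi$ contribute $O(L|X|_2^2)$. Since $\psi\nabla X_2=\nabla\xi+\nabla\psi*X_2$,
\[
-\langle\psi^2\dv\Sb(X_2),X_2\rangle=\langle\Sb(\xi)+\nabla\psi*X_2,\ \nabla\xi+\nabla\psi*X_2\rangle .
\]
Finally, $\langle\Sb(\xi),\nabla\xi\rangle=\alpha|\curl\xi|_2^2+\nu|\dv\xi|_2^2$.
\end{proof}

The energy identities below are justified by truncation and mollification. Let $\chi$ be smooth with $0\le\chi\le1$, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Since $|w|\le C(1+|y|)$ on bounded time intervals, the errors caused by the cutoff $\chi(|y|/n)$ vanish as $n\to\infty$. The coefficients $w,\phi,\psi$ are Lipschitz, so the commutators with mollifiers vanish by Friedrichs' lemma.

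\subsection{Main strategies}
The term $c\psi\nabla\psi$ in \eqref{sys} is the negative pressure in \eqref{eff}. We let it amplify the highest derivatives and compute the exact rate (Lemma \ref{top}). Decay is sought only in $H^\sigma$, with $\sigma$ slightly above $\frac52$. At that level we split the negative pressure into two parts. In one, $\psi$ is much smaller than $\phi$, and the true pressure dominates. In the other, $\psi$ lies below a threshold of size about $e^{-q_*\tau/2}$, and each additional derivative of the data gains one factor of this threshold. Comparing this gain with the growth rate gives $(\mathrm S_m)$.

\section{Uniform energy estimates}

\subsection{The highest derivatives}

\begin{lemma}\label{top}
Let $U$ be a regular solution of order $j\ge3$. Let $r>r_0$, or $r=r_0$ if $a>0$. Then
\[
|\nabla^jU(\tau)|_2\le C\exp\Big(r\tau+C\int_0^\tau(L+L^2)\Big)|\nabla^jU(0)|_2,
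\]
where $C$ depends only on $j$, $r$ and $\gamma,\delta,\alpha,\beta$.
\end{lemma}

\begin{proof}
Let $X=\nabla^jU$ and $\xi=\psi X_2$. We claim that
\begin{equation}\label{topeq}
\partial_\tau X+\Lc X=f+\big(0,\ c\psi\nabla X_3+\psi\nabla G+\nabla\psi*\nabla\xi,\ 0\big),
\end{equation}
where $\nabla G$ denotes a sum of first derivatives of components of $G$, and
\[
|G|_2\le CL|X|_2,\qquad|f|_2\le C(L+L^2)|X|_2.
\]
The commutators from the quadratic terms of \eqref{sys} have the form $\nabla^iU*\nabla^{j+1-i}U$ with $1\le i\le j$. They belong to $f$ by \eqref{moser}. The cubic terms of $F$ produce $\nabla^{i_1}\psi*\nabla^{i_2}\psi*\nabla^{i_3}w$ with $i_1+i_2+i_3=j+2$ and $i_3\ge1$. The term with $i_1=i_2=0$ is part of $\Lc X$. Those with $i_1,i_2\ge1$ belong to $f$ by \eqref{moser}. The others are $\psi\nabla^i\psi*\nabla^{j+2-i}w$ with $1\le i\le j+1$. For $i\ge2$ we write
\[
\nabla^i\psi*\nabla^{j+2-i}w=\nabla(\nabla^{i-1}\psi*\nabla^{j+2-i}w)-\nabla^{i-1}\psi*\nabla^{j+3-i}w
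\]
and iterate. The expressions in parentheses belong to $G$, again by \eqref{moser}. What remains is $\nabla\psi*\psi\nabla X_2=\nabla\psi*\nabla\xi+\nabla\psi*\nabla\psi*X_2$. This proves \eqref{topeq}.

Test \eqref{topeq} with $X$. We have $\langle\psi\nabla X_3,X_2\rangle=-\langle X_3,\dv\xi\rangle$ and $|\langle\psi\nabla G,X_2\rangle|\le C|G|_2|\nabla\xi|_2$. By Lemma \ref{basic},
\begin{align*}
\frac12\ddt[X]^2&+\tfrac p2|X_1|_2^2+|X_2|_2^2+\tfrac q2K|X_3|_2^2+\alpha|\curl\xi|_2^2+\nu|\dv\xi|_2^2\\
&\le(c+Kd)|X_3|_2|\dv\xi|_2+CL|X|_2|\nabla\xi|_2+C(L+L^2)|X|_2^2.
\end{align*}
Use $|\nabla\xi|_2\le|\curl\xi|_2+|\dv\xi|_2$ and complete the two squares. This gives
\[
\frac12\ddt[X]^2+\tfrac p2|X_1|_2^2+|X_2|_2^2+\Big(\frac q2-\frac{(c+Kd)^2}{4\nu K}\Big)K|X_3|_2^2\le C(L+L^2)[X]^2.
\]
If $a>0$, take $K=c/d$; then $(c+Kd)^2/(4\nu K)=cd/\nu=a$. If $a=0$, then $c=0$ and we take $K$ small. Gronwall's inequality concludes the proof.
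\end{proof}

\subsection{Splitting of the negative pressure}
For the rest of this section we assume the hypotheses of Theorem \ref{T1}, with $D_0\le1$. Let $\|h\|_\M=|h|_\infty+|\nabla h|_3$. We suppose that on some interval $[0,T]$ the solution satisfies
\begin{equation}\label{boot}
\|\nabla Y(\tau)\|_\M\le e^{-b\tau}.
\end{equation}
Constants do not depend on $T$, $\epsilon$ or $D_0$. By Proposition \ref{PB}, $\|\nabla U\|_\M\le Ce^{-b\tau}$. Hence \eqref{transport} holds, and Lemma \ref{top} gives
\begin{equation}\label{topbound}
|\nabla^mU|_2\le C(r)e^{r\tau}\qquad(r>r_0).
\end{equation}
By \eqref{b} we can fix $\kappa\in(0,q_*/2)$, $r>r_0$ and $b_1$ such that
\begin{equation}\label{kappa}
b<b_1<\min\Big\{1,\frac p2,\frac q2,(m-\sigma)\kappa-r\Big\}.
\end{equation}

\begin{lemma}\label{split}
There are $C_*>0$ and $0<\omega\le\min\{b,\kappa/2\}$ such that, with $\ell=C_*\epsilon^{1/2}e^{-\kappa\tau}$,
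\[
\nabla^2(\psi\nabla\psi)=k_1\nabla^3\psi+k_2\nabla^3\phi+h*\nabla^2\psi+f,
\]
where
\begin{gather*}
0\le k_1\le\min\{\psi,2\ell\},\qquad0\le k_2\le Ce^{-\omega\tau}\psi,\qquad|\nabla k_2|_\infty\le Ce^{-\omega\tau},\\
|h|\le C|\nabla\psi|,\qquad\|h\|_\M\le Ce^{-b\tau},\\
\|f\|_{\dot H^\theta}\le Ce^{-b\tau}\|\nabla^2\psi\|_{\dot H^\theta}\quad\text{for }\theta\in\{0\}\cup[\tfrac12,1].
\end{gather*}
If $\gamma\le\delta$, any $C_*>0$ may be used, with the same $C$ and $\omega$.
\end{lemma}

\begin{proof}
We may assume $\epsilon>0$. We first show that
\begin{equation}\label{dom}
\psi\le Ce^{-\omega\tau}\phi\qquad\text{on }\{\psi\ge\ell\}.
\end{equation}
Note that $\psi/\phi=C\epsilon^{1/2}e^{-\tau/2}\rho^{(\delta-\gamma)/2}$. If $\gamma\le\delta$, then \eqref{dom} follows from the boundedness of $\rho$. If $\gamma>\delta$ and $2\kappa\le q$, then $\psi\le C\epsilon^{1/2}e^{-q\tau/2}$ by \eqref{transport}, so the set is empty for large $C_*$. In the remaining case, $q<2\kappa<q_*=1+\frac{\delta-1}{\gamma-\delta}$. On $\{\psi\ge\ell\}$ we have $\rho^d\ge C_*e^{-(\kappa-1/2)\tau}$, and hence
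\[
\frac\psi\phi\le C\exp\Big[-\frac\tau2\Big(1-(2\kappa-1)\frac{\gamma-\delta}{\delta-1}\Big)\Big].
\]
The inner parenthesis is positive, so \eqref{dom} holds.

Let $\zeta=\chi(\psi/\ell)$, $k_1=\zeta\psi$ and $k_2=\frac dg(1-\zeta)\psi^2/\phi$. At a fixed time, $\phi$ is a constant multiple of $\psi^{g/d}$. The chain rule therefore gives
\[
\psi\nabla^3\psi=k_1\nabla^3\psi+k_2\nabla^3\phi+(1-\zeta)\big(\nabla\psi*\nabla^2\psi+\psi^{-1}\nabla\psi*\nabla\psi*\nabla\psi\big).
\]
Let $f$ be the last term, and let $h$ consist of the components of $\nabla\psi$ and $(1-\zeta)\nabla\psi$. Since $|\nabla\zeta|\le C|\nabla\psi|/\psi$, the bounds on $k_1$ and $k_2$ follow from \eqref{dom}.

Put $J=|\nabla^2\psi|+\psi^{-1}|\nabla\psi|^2\mathbf 1_{\{\psi>0\}}$. Then
\[
|\nabla h|\le CJ,\qquad|f|\le CLJ,\qquad|\nabla f|\le CJ^2.
\]
By Lemma \ref{glaeser}, $|J|_s\le C|\nabla^2\psi|_s$ for $2\le s\le6$. This gives the bounds on $h$ and on $|f|_2$. For $\theta\in[\frac12,1]$ let $\frac3s=\frac52-\theta$ and $\frac3{s'}=\frac32-\theta$. The Sobolev and H\"older inequalities give, uniformly in $\theta$,
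\[
\|f\|_{\dot H^\theta}\le C|\nabla f|_s\le C|\nabla^2\psi|_3|\nabla^2\psi|_{s'}\le Ce^{-b\tau}\|\nabla^2\psi\|_{\dot H^\theta}.\qedhere
\]
\end{proof}

Let $Z=\nabla^2U$. Differentiating \eqref{sys} twice and using Lemma \ref{split}, we find
\begin{equation}\label{Zeq}
\partial_\tau Z+\Ac Z=\big(0,\ ck_1\nabla Z_3+cf,\ 0\big),
\end{equation}
where $\Ac$ is a linear operator of the form
\[
\Ac X=\Lc X+h_0*X+\big(0,\ \psi(h_1*\nabla X+\nabla h_1*X)-ck_2\nabla X_1,\ 0\big).
\]
Here $h_1=\nabla U$. The components of $h_0$ are those of $\nabla U$, of $\nabla\psi\otimes\nabla U$, and of the function $h$ in Lemma \ref{split}. By \eqref{mult}, $\|h_0\|_\M+\|h_1\|_\M\le Ce^{-b\tau}$.

\begin{lemma}\label{accr}
There are $K,c_0>0$ such that, for $i=0$ and $i=1$,
\[
\langle\nabla^i\Ac X,\nabla^iX\rangle_K\ge(b_1-Ce^{-\omega\tau})[\nabla^iX]^2+c_0|\psi\nabla^{i+1}X_2|_2^2.
\]
\end{lemma}

\begin{proof}
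Fix $K$ so small that $\frac q2-\frac{Kd^2}{2\nu}\ge b_1$. Lemma \ref{basic} and Young's inequality give
\begin{equation}\label{Lacc}
\langle\Lc X,X\rangle_K\ge(b_1-Ce^{-b\tau})[X]^2+c_1\big(|\nabla\xi|_2^2+|\psi\nabla X_2|_2^2\big)
\end{equation}
for some $c_1>0$, where $\xi=\psi X_2$. Integrating by parts and using $|\xi|_6\le C|\nabla\xi|_2$, we have
\begin{align*}
|\langle h_1*\nabla X+\nabla h_1*X,\xi\rangle|&\le C\|h_1\|_\M|X|_2|\nabla\xi|_2,\\
|\langle k_2\nabla X_1,X_2\rangle|&\le Ce^{-\omega\tau}|X|_2\big(|\psi\nabla X_2|_2+|X|_2\big).
\end{align*}
Also $|h_0*X|_2\le Ce^{-b\tau}|X|_2$. The case $i=0$ follows by Young's inequality.

For $i=1$, put $X'=\nabla X$. Then
\[
\nabla\Lc X=\Lc X'+\nabla U*X'+(0,\nabla\psi*\psi\nabla X_2',0),
\]
and we apply \eqref{Lacc} to $X'$. By \eqref{mult}, $|\nabla(h_0*X)|_2\le Ce^{-b\tau}|X'|_2$, and
\[
|\langle\psi(h_1*\nabla X+\nabla h_1*X),\Delta X_2\rangle|\le Ce^{-b\tau}|X'|_2|\psi\nabla X_2'|_2.
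\]
Finally, $\nabla(k_2\nabla X_1)=k_2\nabla X_1'+\nabla k_2*X_1'$ is treated as before.
\end{proof}

\subsection{Decay in $H^\sigma$}
We interpolate the two inequalities of Lemma \ref{accr} by means of the quadratic $K$-functional of real interpolation \cite{BL}. This avoids fractional commutators with the degenerate coefficient $\psi^2$.

\begin{lemma}\label{mid}
We have
\begin{equation}\label{midbound}
\|\nabla^2U\|_{\dot H^{\sigma-2}}+e^{-(3-\sigma)\kappa\tau}|\nabla^3U|_2\le Ce^{-b\tau}.
\end{equation}
If $\gamma\le\delta$ or $\epsilon=0$, then also $|\nabla^3U|_2\le Ce^{-b\tau}$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} For $s>0$ set
\[
Z^\flat=(1-s^2\Delta)^{-1}Z,\qquad Z^\sharp=Z-Z^\flat=-s^2\Delta Z^\flat,
\]
and
\[
E_s=\langle Z,Z^\sharp\rangle_K=[Z^\sharp]^2+s^2[\nabla Z^\flat]^2.
\]
Then $\frac12\ddt E_s=\langle\partial_\tau Z,Z^\sharp\rangle_K$. By linearity and Lemma \ref{accr},
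\begin{align*}
\langle\Ac Z,Z^\sharp\rangle_K&=\langle\Ac Z^\sharp,Z^\sharp\rangle_K+s^2\langle\nabla\Ac Z^\flat,\nabla Z^\flat\rangle_K\\
&\ge(b_1-Ce^{-\omega\tau})E_s+c_0s^2|\psi\nabla^2Z_2^\flat|_2^2.
\end{align*}
The two bounds on $k_1$ give
\[
|\langle k_1\nabla Z_3,Z_2^\sharp\rangle|\le C|\nabla Z|_2\min\big\{\ell\,|Z^\sharp|_2,\ s^2|\psi\nabla^2Z_2^\flat|_2\big\}.
\]
Use the first entry if $\ell\le s$ and the second otherwise. For a fixed $b_2\in(b,b_1)$, equation \eqref{Zeq} then yields
\begin{equation}\label{Es}
\frac12\ddt E_s+(b_2-Ce^{-\omega\tau})E_s\le C\min\{\ell,s\}^2|\nabla Z|_2^2+c\langle f,Z_2^\sharp\rangle.
\end{equation}
To justify this computation, perform it for $\chi(|y|/n)Z$. Its two parts decay exponentially in $y$, and it solves \eqref{Zeq}, with the right side multiplied by the cutoff, up to an error that tends to $0$ in $L^2(0,T;L^2)$. Letting $n\to\infty$ gives \eqref{Es} in integrated form.

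\textbf{Step 2.} Let $\theta\in[\frac12,1)$, and let $N_\theta=[|\nabla|^\theta Z]$. By Plancherel's theorem,
\[
N_\theta^2=\frac{2\sin\pi\theta}\pi\int_0^\infty s^{-2\theta-1}E_s\,\mathrm ds.
\]
The same integral of $\langle f,Z_2^\sharp\rangle$ is the $\dot H^\theta$ product of $f$ and $Z_2$. By Lemma \ref{split}, it is at most $Ce^{-b\tau}N_\theta^2$. Integrating \eqref{Es} in $s$, we obtain
\begin{equation}\label{N}
\frac12\ddt N_\theta^2+(b_2-Ce^{-\omega\tau})N_\theta^2\le C\ell^{2-2\theta}|\nabla^3U|_2^2,
\end{equation}
with constants independent of $\theta$.

\textbf{Step 3.} Take $\theta=\sigma-2$. Interpolating $\dot H^3$ between $\dot H^\sigma$ and $\dot H^m$, and using \eqref{topbound} and \eqref{kappa}, we have for every $\eta>0$
\[
e^{-(3-\sigma)\kappa\tau}|\nabla^3U|_2\le\eta N_\theta+C_\eta e^{-(m-\sigma)\kappa\tau}|\nabla^mU|_2\le\eta N_\theta+C_\eta e^{-b_1\tau}.
\]
Insert this into \eqref{N} with $\eta$ small. Gronwall's inequality gives $N_\theta\le Ce^{-b\tau}$, and \eqref{midbound} follows.

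If $\epsilon=0$, the right side of \eqref{N} vanishes. If $\gamma\le\delta$, we remove it by letting $C_*\to0$. In both cases $N_\theta\le Ce^{-b\tau}$ uniformly in $\theta$, and we let $\theta\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Put $\eta_0=D_0^{\min\{g,d\}}$. From \eqref{transport} and \eqref{midbound},
\[
|\phi|_\infty+|\psi|_\infty\le C\eta_0e^{-b\tau},\qquad\|\phi\|_\sigma+\|\psi\|_\sigma\le Ce^{-b\tau}.
\]
By Proposition \ref{PB} and \eqref{midbound}, $|\nabla^2w|_2\le C(e^{-b\tau}+|v|_2)$. Testing \eqref{veq} with $v$ gives
\[
\ddt|v|_2+|v|_2\le Ce^{-b\tau}|v|_2+C\eta_0e^{-2b\tau},\qquad v(0)=0.
\]
Thus $|v|_2\le C\eta_0e^{-b\tau}$. Altogether,
\[
\|Y\|_\sigma\le Ce^{-b\tau},\qquad|Y|_3\le C\eta_0^{1/3}e^{-b\tau}.
\]
By \eqref{small}, $\|\nabla Y\|_\M\le C\eta_0^{\vartheta/3}e^{-b\tau}$. For small $D_0$ this improves \eqref{boot} by a factor $\frac12$, and the same inequality shows that \eqref{boot} holds strictly at $\tau=0$.

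The norm in \eqref{boot} is continuous in time, because $Y\in C([0,T];H^\sigma)$. So \eqref{boot} holds throughout the lifespan. By \eqref{topbound}, $\|Y\|_m$ stays finite on bounded intervals, and Proposition \ref{local} shows that the solution is global and unique. The bounds above are \eqref{main} and \eqref{maintop} in the variables $(\tau,y)$. The statement for $\sigma=3$ follows from the last part of Lemma \ref{mid}.\qed

\section{Global-in-time inviscid limit}

We prove Theorem \ref{T2}. Let $\widetilde U=(\widetilde\phi,\widetilde w,0)$ be the Euler solution and $\widetilde Z=\nabla^2\widetilde U$. Write
\[
\overline U=U-\widetilde U=(\overline\phi,\overline v,\psi),\qquad\overline W=(\overline\phi,\overline v),\qquad\Lambda=\epsilon^{1/2}+e_2.
\]
By Section 4,
\begin{equation}\label{known}
\begin{gathered}
\|\nabla U\|_\M+|\nabla^2w|_2+\|\nabla\widetilde U\|_\M+\|\widetilde Z\|_1\le Ce^{-b\tau},\\
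|\psi|_2+|\psi|_\infty\le C\epsilon^{1/2}e^{-b\tau},\qquad\ell\,|\nabla^3U|_2\le C\epsilon^{1/2}e^{-(b+\omega)\tau}.
\end{gathered}
\end{equation}
The last bound follows from \eqref{midbound}, since $(\sigma-2)\kappa\ge\omega$.

\textbf{Step 1: the $L^2$ estimate.} The difference satisfies
\[
D\overline\phi+\tfrac p2\overline\phi+g\phi\dv\overline v=\nabla\widetilde U*\overline W,\qquad D\overline v+\overline v+g\phi\nabla\overline\phi=\nabla\widetilde U*\overline W+F.
\]
The left side is symmetric. Using \eqref{mult}, we get for $j=0,1$
\begin{equation}\label{low}
\ddt\|\overline W\|_j+(b-Ce^{-b\tau})\|\overline W\|_j\le C\|F\|_j.
\end{equation}
Differentiating the equation for $\psi$ gives
\[
\ddt|\nabla\psi|_2+\big(\tfrac q2-Ce^{-b\tau}\big)|\nabla\psi|_2\le C|\psi|_\infty|\nabla^2w|_2,
\]
so $|\nabla\psi|_2\le C\epsilon^{1/2}e^{-b\tau}$. Hence
\[
|F|_2\le C|\psi|_\infty\big(|\psi|_\infty|\nabla^2w|_2+|\nabla\psi|_2\big)\le C\epsilon e^{-2b\tau},
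\]
and \eqref{low} gives \eqref{c0}. In particular, $|\overline U|_2\le C\Lambda e^{-b\tau}$.

\textbf{Step 2: the $H^2$ estimate.} Let $\widetilde\Ac$ be the operator $\Ac$ built from $\widetilde U$. Then $\overline Z=\nabla^2\overline U$ solves
\[
\partial_\tau\overline Z+\Ac\overline Z=(0,ck_1\nabla Z_3+cf,0)-(\Ac-\widetilde\Ac)\widetilde Z.
\]
Here $|k_1\nabla Z_3|_2\le2\ell|\nabla^3U|_2$ and $|f|_2\le Ce^{-b\tau}|\overline Z|_2$. Apart from $\psi^2\dv\Sb(\widetilde Z_2)$, the terms of $(\Ac-\widetilde\Ac)\widetilde Z$ are bounded pointwise by
\[
C|\overline U|\,|\nabla\widetilde Z|+C\big(|\nabla\overline U|+\psi|\nabla h_1|\big)|\widetilde Z|.
\]
Their $L^2$ norm is therefore at most
\[
C\|\overline U\|_2\|\widetilde Z\|_1\le Ce^{-b\tau}|\overline Z|_2+C\Lambda e^{-2b\tau}.
\]
For the remaining term, integration by parts gives
\[
|\langle\psi^2\dv\Sb(\widetilde Z_2),\overline Z_2\rangle|\le C\epsilon^{1/2}e^{-2b\tau}\big(|\psi\nabla\overline Z_2|_2+|\overline Z|_2\big).
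\]
By Lemma \ref{accr} with $i=0$, \eqref{known} and Young's inequality,
\[
\ddt[\overline Z]^2+(2b-Ce^{-\omega\tau})[\overline Z]^2+c_0|\psi\nabla^3\overline v|_2^2\le C\Lambda^2e^{-(2b+\omega)\tau}.
\]
Since $[\overline Z(0)]\le C\Lambda$, we conclude that
\begin{equation}\label{H2}
\sup_{\tau\ge0}e^{2b\tau}|\overline Z|_2^2+\int_0^\infty e^{2b\tau}|\psi\nabla^3\overline v|_2^2\,\mathrm d\tau\le C\Lambda^2.
\end{equation}
This proves \eqref{c2}.

\textbf{Step 3: the $H^1$ estimate.} We use $|\nabla\psi|_4^2\le C|\psi|_\infty|\nabla^2\psi|_2$ and $|\nabla\psi*\nabla^2w|_2\le C|\nabla^2\psi|_2|\nabla^2w|_3$. They give
\[
|\nabla F|_2\le C|\psi|_\infty\big(|\psi\nabla^3\overline v|_2+|\psi|_\infty|\nabla\widetilde Z|_2+|\nabla^2\psi|_2\big).
\]
By \eqref{known}, \eqref{H2} and the Cauchy--Schwarz inequality,
\[
\int_0^\infty e^{b\tau}\|F\|_1\,\mathrm d\tau\le C\epsilon^{1/2}\Lambda.
\]
Now \eqref{low} with $j=1$ gives \eqref{c1}.\qed

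\section{Necessity of the condition}

We prove Theorem \ref{T3}. The datum consists of infinitely many clouds separated by vacuum, each carrying one short wave. We follow the growth of this wave through a derivative of an effective velocity of B-D type \cite{BD}. As in the method of Guo--Strauss \cite{GS}, the errors are controlled by an upper bound with exactly the same growth rate, here Lemma \ref{top}.

\subsection{The initial density}
Since $(\mathrm S_m)$ fails, $\gamma>\delta$ and
\[
\kappa:=\frac{a-q/2}{m-5/2}\ge\frac{q_*}2\ge\frac q2.
\]
In particular, $r_0=a-\frac q2>0$. Fix $k\ge6$ with $k\frac{\gamma-\delta}{\delta-1}\ge2$. For large integers $n$ set
\[
h_n=n^{-k}e^{-(\kappa-q/2)n},\qquad\ell_n=n^{-k-2}e^{-\kappa n},\qquad\vartheta_n=n^{-m(k+2)}e^{-an}.
\]
Let $B_s$ be the ball of radius $s$ centered at $0$. Choose $0\le\Theta\in C_c^\infty(B_2)$ with $\Theta=1$ on $B_1$, such that all positive powers of $\Theta$ are smooth. Choose $\Gamma\in C_c^\infty(B_1)$ with $\partial_1^m\Delta\Gamma(0)=1$. Define
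\[
\rho_{0,n}=\Big(h_n\big(\Theta(x)+\vartheta_n\Gamma(x/\ell_n)\big)\Big)^{1/d},\qquad\rho_0(x)=\sum_{n\ge n_0}\rho_{0,n}\big(x-(5n,0,0)\big).
\]
Since $g>d$, we have $h_n^{g/d}\le h_n$. So for every $j\ge0$,
\[
|\nabla^j\rho_{0,n}^d|_2+|\nabla^j\rho_{0,n}^g|_2\le C_jh_n\big(1+\vartheta_n\ell_n^{3/2-j}\big).
\]
By the choice of $\kappa$, $h_n\vartheta_n\ell_n^{3/2-m}=n^{-k-3(k+2)/2}$. Since $\ell_n$ is exponentially small, it follows that
\begin{equation}\label{data}
\begin{aligned}
\|\rho_{0,n}^d\|_m+\|\rho_{0,n}^g\|_m&\le Cn^{-k},\\
|\nabla^j\rho_{0,n}^d|_2+|\nabla^j\rho_{0,n}^g|_2&\le C_jh_n\vartheta_n\ell_n^{3/2-j}\qquad(j\ge m+1).
\end{aligned}
\end{equation}
Thus $\rho_0$ is smooth, and it satisfies the required bound if $n_0$ is large.

\subsection{Proof of Theorem \ref{T3}}
Here $\widehat w=0$, so $w=v$ and $w(0)=0$. Fix $\epsilon\in(0,1]$. Suppose, for a contradiction, that the solution is global and that
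\begin{equation}\label{contra}
|\nabla w(\tau)|_\infty\le C_0e^{-b\tau}\qquad(\tau\ge0)
\end{equation}
for some $b,C_0>0$. Below, constants may depend on $\epsilon,b,C_0$ but not on $n$, and $o(1)$ refers to $n\to\infty$.

\textbf{Step 1: localization.} Consider a trajectory starting outside the closed balls of radius $2$ centered at the points $(5n,0,0)$. Near it $\phi=\psi=0$, so $Dw+w=0$ along it, and it stays at rest. Hence $U$ vanishes outside these balls for all time. System \eqref{sys} is invariant under translations in $y$. So the restriction of $U$ to the $n$-th ball, translated to the origin, is a global regular solution $U_n$ with initial density $\rho_{0,n}$. It is smooth by Proposition \ref{local}.

For each $\tau$, the function $\nabla w(\tau)\in H^2$ vanishes at infinity, so $|\nabla w_n(\tau)|_\infty\to0$. By \eqref{contra} and dominated convergence,
\begin{equation}\label{wn}
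\int_0^\infty\big(|\nabla w_n|_\infty+|\nabla w_n|_\infty^2\big)\,\mathrm d\tau=o(1).
\end{equation}
We now work with $U_n$ on $0\le\tau\le n$, and drop the index $n$ from the solution.

\textbf{Step 2: upper bounds.} Put
\[
\Psi=h_ne^{-q\tau/2},\qquad S=h_n\vartheta_ne^{(a-q/2)\tau}.
\]
By \eqref{transport}, $|\psi|_\infty\le C\Psi$ and $|\phi|_\infty\le Ch_n^{\frac{\gamma-\delta}{\delta-1}}e^{(q-p)\tau/2}\Psi$. The definition of $q_*$ gives
\[
(2\kappa-q)\frac{\gamma-\delta}{\delta-1}\ge(q_*-q)\frac{\gamma-\delta}{\delta-1}=\max\{q-p,0\}.
\]
Therefore, on $[0,n]$,
\begin{equation}\label{sizes}
|\psi|_\infty\le C\Psi,\qquad|\phi|_\infty\le Cn^{-2}\Psi,\qquad\ell_n\le n^{-2}\Psi,\qquad\Psi e^{\kappa\tau}\le n^{-k}.
\end{equation}

As long as $\int_0^\tau(L+L^2)\le1$, Lemma \ref{top} with $r=r_0$ gives $|\nabla^mU|_2\le Ce^{(m-5/2)\kappa\tau}$. Apply \eqref{GN} with $\theta=(m-\frac32)^{-1}$, noting that $1-\theta=(m-\frac52)\theta\ge\frac13$. We get
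\[
|\nabla\phi|_\infty+|\nabla\psi|_\infty\le C(\Psi e^{\kappa\tau})^{1-\theta}\le Cn^{-2}.
\]
With \eqref{wn} and a continuity argument, this shows that for large $n$
\begin{equation}\label{Lsmall}
\int_0^n(L+L^2)\,\mathrm d\tau=o(1).
\end{equation}
Lemma \ref{top} and \eqref{data} now give $|\nabla^jU|_2\le C_jS\ell_n^{3/2-j}$ for $j\ge m+1$. By \eqref{GN},
\begin{equation}\label{upper}
|\nabla^iU|_\infty\le C_iS\ell_n^{-i}\qquad(i\ge m,\ 0\le\tau\le n).
\end{equation}

\textbf{Step 3: growth of the wave.} Define
\[
H=\psi^2,\qquad\Pi=\frac\nu{2d}\,\partial_1^m\Delta H,\qquad V=\partial_1^m\dv w,\qquad Q=\Psi S\ell_n^{-m-2}.
\]
Then $Q(\tau)=Q(0)e^{(a-q)\tau}$. We have $DH+qH+2dH\dv w=0$, $\dv\dv\Sb(w)=\nu\Delta\dv w$ and $\frac c2=a\frac\nu{2d}$. So \eqref{sys} gives
\begin{equation}\label{PV}
D\Pi+q\Pi=-\nu H\Delta V+\mathcal E_1,\qquad DV+V=\nu H\Delta V+a\Pi+\mathcal E_2.
\end{equation}
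The errors $\mathcal E_1,\mathcal E_2$ are sums of terms of three types:
\begin{gather*}
\nabla^iH*\nabla^{m+3-i}w\quad(1\le i\le m+2),\\
\nabla^iw*\nabla^{m+2-i}w\quad(1\le i\le m+1),\qquad\text{and}\qquad\nabla^{m+2}(\phi^2).
\end{gather*}
We estimate them by \eqref{LK}, \eqref{sizes} and \eqref{upper}. First, $|\nabla H|_\infty\le C\Psi L$ and $|\nabla^{m+2}H|_\infty\le C|\psi|_\infty|\nabla^{m+2}\psi|_\infty\le CQ$. Hence terms of the first type are bounded by
\[
C\big(|\nabla H|_\infty|\nabla^{m+2}w|_\infty+L|\nabla^{m+2}H|_\infty\big)\le CLQ.
\]
Next, $|\nabla^{m+1}w|_\infty\le CS\ell_n^{-m-1}\le Cn^{-2}Q$, which controls $V$ and the second type. The third type is bounded by $C|\phi|_\infty|\nabla^{m+2}\phi|_\infty\le Cn^{-2}Q$. Thus
\begin{equation}\label{err}
|V|\le Cn^{-2}Q,\qquad|\mathcal E_1|+|\mathcal E_2|\le C(L+n^{-2})Q.
\end{equation}
When the equations \eqref{PV} are added, the term $H\Delta V$ cancels:
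\[
D\Big(\frac{\Pi+V}Q\Big)=\frac{-(a-q+1)V+\mathcal E_1+\mathcal E_2}Q=O(L+n^{-2}).
\]
At $\tau=0$ and $y=0$ we have $V=0$ and $\Pi/Q=\epsilon\nu/d+O(\vartheta_n)$. By \eqref{Lsmall} and \eqref{err}, along the trajectory starting at the origin,
\begin{equation}\label{grow}
\frac\Pi Q=\frac{\epsilon\nu}d+o(1)\qquad\text{uniformly for }0\le\tau\le n.
\end{equation}

\textbf{Step 4: the contradiction.} Let $n-1\le\tau\le n$. By \eqref{LK}, \eqref{contra} and \eqref{upper},
\[
|\nabla^{m+3}w|_\infty\le C|\nabla w|_\infty^{\frac1{m+3}}|\nabla^{m+4}w|_\infty^{\frac{m+2}{m+3}}\le C\Big(\frac{e^{-bn}\ell_n}S\Big)^{\frac1{m+3}}S\ell_n^{-m-3}.
\]
On this interval $\Psi/\ell_n\le Cn^2$ and $\ell_n/S\le Cn^{m(k+2)}$. Therefore
\[
\frac{|H\Delta V|}Q\le C\,\frac\Psi{\ell_n}\Big(\frac{e^{-bn}\ell_n}S\Big)^{\frac1{m+3}}=o(1).
\]
The first equation in \eqref{PV} now reads
\[
D(\Pi/Q)=-a\,\Pi/Q+O(L)+o(1).
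\]
Integrate it over $[n-1,n]$ along the same trajectory. By \eqref{Lsmall} and \eqref{grow}, the left side gives $o(1)$ and the right side gives $-a\epsilon\nu/d+o(1)$. Since $a>0$, this is impossible for large $n$.\qed

\appendix

\section{The Burgers flow and local well-posedness}

The following is Grassin's estimate for \eqref{Burgers}, written in the variables $(\tau,y)$; see \cite{Grassin} or \cite[Proposition 2.1]{XZ}.

\begin{proposition}\label{PB}
Under $(\mathrm A_1)$, problem \eqref{Burgers} has a unique global classical solution, and
\[
|\nabla\widehat w(\tau)|_\infty+\|\nabla^2\widehat w(\tau)\|_{m-1}\le C(m,R)e^{-\tau}.
\]
\end{proposition}

Local theories in $H^3$ are given in \cite{GLZlocal,XZ}. We need all orders, so we include a proof.

\begin{proposition}\label{local}
Let $j\ge3$, and let $(\mathrm A_1)$ hold with $m=j$. For any $\tau_0\ge0$ and $Y(\tau_0)\in H^j$, system \eqref{sys} has a solution with $Y\in CL^2\cap L^\infty H^j$ and $\psi\nabla^{j+1}v\in L^2L^2$ on an interval $[\tau_0,\tau_1]$. The length of this interval depends only on $R$, $\|Y(\tau_0)\|_j$ and the parameters. Solutions of order $3$ are unique. A solution of order $3$ on $[0,T]$ with $Y(0)\in H^j$ is of order $j$ on $[0,T]$.
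\end{proposition}

\begin{proof}
\textbf{Existence.} Write the system for $Y$, using \eqref{veq}. Mollify $\widehat w$ and the data. In the transport term $\widehat w\cdot\nabla Y$, replace $\widehat w$ by $\widehat w_n=\chi(|y|/n)\widehat w$, and add $n^{-1}\Delta Y$ to the right side. The result is a uniformly parabolic quasilinear system with bounded smooth coefficients. It has a smooth solution as long as $\|Y\|_j$ stays finite.

For large $n$, the derivatives $\nabla^i\widehat w_n$ are uniformly bounded in $L^\infty$ for $1\le i<j$, and in $L^\infty+L^2$ for $i=j$. Repeat the proof of Lemma \ref{top} with $X=\nabla^jY$. The artificial viscosity has a good sign. The new terms contain derivatives of $\widehat w$ or $\widehat w_n$. They belong to $L^2$, except for
\begin{align*}
\psi^2\nabla^{j+2}\widehat w&=\psi\nabla(\psi\nabla^{j+1}\widehat w)-\psi\nabla\psi*\nabla^{j+1}\widehat w,\\
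\psi\nabla\widehat w*\nabla^{j+1}\psi&=\psi\nabla(\nabla\widehat w*\nabla^j\psi)-\psi\nabla^2\widehat w*\nabla^j\psi.
\end{align*}
These have the form $\psi\nabla G+f$ of \eqref{topeq}. Adding the $L^2$ estimate, we find
\[
\ddt\|Y\|_j^2+c_1|\psi\nabla^{j+1}v|_2^2\le C(1+\|Y\|_j)^4
\]
with $c_1>0$ and $C$ independent of $n$. The Aubin--Lions lemma gives a subsequence converging in $C([\tau_0,\tau_1];H^{j-1}_{\mathrm{loc}})$. Its limit solves \eqref{sys} and inherits these bounds. It is continuous in $L^2$ because $DY\in L^2L^2$ and $w$ is Lipschitz.

\textbf{Uniqueness.} The difference $X=U-U'$ of two solutions satisfies
\[
\partial_\tau X+\Lc X=h*X+\big(0,\ c\psi\nabla X_3+\psi h*\nabla X+X_3(\psi+\psi')\dv\Sb(w'),\ 0\big),
\]
with $h$ bounded in $\M$. Let $\xi=\psi X_2$. Tested with $X$, the right side is at most
\[
C|X|_2|\nabla\xi|_2+C\big(1+|\psi'\nabla^2w'|_\infty\big)|X|_2^2.
\]
Here we integrated by parts as in Lemma \ref{accr} and used $|\nabla^2w'|_3\le C$. Since $\psi'\nabla^2w'\in L^2H^2\subset L^2L^\infty$, Lemma \ref{basic} and Gronwall's inequality give $X=0$.

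\textbf{Regularity.} For a solution of order $3$, the norms $L$ and $|Y|_2$ are bounded on $[0,T]$. By uniqueness and Lemma \ref{top}, the local solution of order $j$ extends to $[0,T]$.
\end{proof}

\section{Useful lemmas}

We use the following standard consequences of the Sobolev and Gagliardo--Nirenberg inequalities in $\R^3$. If $i_1,\dots,i_n\ge1$ and $i_1+\dots+i_n=j+n-1$, then
\begin{equation}\label{moser}
\big|\,|\nabla^{i_1}f|\cdots|\nabla^{i_n}f|\,\big|_2\le C|\nabla f|_\infty^{n-1}|\nabla^jf|_2.
\end{equation}
For $0\le i\le j$,
\begin{equation}\label{LK}
\begin{gathered}
|\nabla^if|_\infty\le C|f|_\infty^{1-i/j}|\nabla^jf|_\infty^{i/j},\\
|\nabla^if|_\infty|\nabla^{j-i}f'|_\infty\le C\big(|f|_\infty|\nabla^jf'|_\infty+|f'|_\infty|\nabla^jf|_\infty\big).
\end{gathered}
\end{equation}
For $f\in H^m$, $m\ge3$, and $\theta=(m-\frac32)^{-1}$,
\begin{equation}\label{GN}
|f|_\infty\le C|\nabla f|_2^{1/2}|\nabla^2f|_2^{1/2},\qquad|\nabla f|_\infty\le C|f|_\infty^{1-\theta}|\nabla^mf|_2^\theta.
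\end{equation}
For $h,h'\in\M$ and $f\in H^1$,
\begin{equation}\label{mult}
\|hh'\|_\M\le\|h\|_\M\|h'\|_\M,\qquad|h\nabla f|_2+|f\nabla h|_2\le C\|h\|_\M|\nabla f|_2.
\end{equation}
For $\sigma>\frac52$ there is $\vartheta\in(0,1)$ such that
\begin{equation}\label{small}
\|\nabla f\|_\M\le C|f|_3^\vartheta\|f\|_\sigma^{1-\vartheta}.
\end{equation}

The last lemma is an integral form of Glaeser's inequality, due to Lions--Villani \cite{LV}.

\begin{lemma}\label{glaeser}
If $0\le f\in H^3$ and $2\le s\le6$, then
\[
\big\|f^{-1}|\nabla f|^2\big\|_{L^s(\{f>0\})}\le C|\nabla^2f|_s.
\]
\end{lemma}

\begin{proof}
For $\eta>0$, integration by parts and H\"older's inequality give
\[
I_\eta:=\int\frac{|\partial_if|^{2s}}{(f+\eta)^s}=\frac{2s-1}{s-1}\int\frac{|\partial_if|^{2s-2}\,\partial_i^2f}{(f+\eta)^{s-1}}\le3I_\eta^{1-1/s}|\partial_i^2f|_s.
\]
Let $\eta\to0$ and sum over $i$.
\end{proof}

\end{document}
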